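# A short proof of the limit law for Laplacians of elliptic random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** O'Rourke, Yin and Zhong proved that the eigenvalue distribution of the Laplacian of an elliptic random matrix converges in probability to the Brown measure of an elliptic operator plus a free Gaussian normal operator. We give a short proof under the same hypotheses, and obtain almost sure convergence. The main point is a new way to bound the least singular value. At a generic shift, a tiny singular value forces linearly independent approximate eigenvectors at many nearby shifts. One row of the matrix must then satisfy many approximate linear equations, which is ruled out by exposing its entries one at a time.

## 1. Introduction

### The theorem

Fix $\beta\in[0,1]$ and $\gamma\in(-1,1)$. Let $\xi=(\xi_1,\xi_2)$ be a centered random vector in $\mathbb C^2$ whose real and imaginary parts are uncorrelated and have covariance matrices
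$$
\operatorname{Cov}(\operatorname{Re}\xi)=\beta\begin{pmatrix}1&\gamma\\ \gamma&1\end{pmatrix},\qquad
\operatorname{Cov}(\operatorname{Im}\xi)=(1-\beta)\begin{pmatrix}1&-\gamma\\ -\gamma&1\end{pmatrix}. \tag{1}
$$
This is the $(\mu,\gamma)$-family of [OYZ], with $\mu=\beta$. Let $X$ be an $n\times n$ matrix whose pairs $(X_{ij},X_{ji})$, $i<j$, are independent copies of $\xi$. With $\mathbf 1$ the all-ones vector, put
$$
M=M(X)=n^{-1/2}\bigl(X-\operatorname{diag}(X\mathbf 1)\bigr).
$$
The diagonal of $X$ cancels, so it may be arbitrary. The matrices for different $n$ may be coupled in any way.

For the eigenvalues we use Assumption 1.7 of [OYZ].

**(A)** There are $\varepsilon,\delta>0$ such that, almost surely,
$$
\sup_{w\in\mathbb C}\mathbb P(|\xi_1-w|\le\delta\mid\xi_2)\le1-\varepsilon,\qquad
\sup_{w\in\mathbb C}\mathbb P(|\xi_2-w|\le\delta\mid\xi_1)\le1-\varepsilon .
$$

Let $\mathcal N$ be the centered Gaussian law on $\mathbb C$ with independent real and imaginary parts of variances $\beta$ and $1-\beta$. Put $t_1=(1+\gamma)/2$ and $t_2=(1-\gamma)/2$. In a tracial von Neumann algebra, let
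$$g=\sqrt{t_1}\,s_1+\mathrm i\sqrt{t_2}\,s_2,$$
where $s_1,s_2$ are free standard semicircular elements. Let $a$ be an affiliated normal operator with law $\mathcal N$, $*$-free from $g$. Write $\nu_z$ for the law of $|a+g-z|$, and set $U(z)=\int\log s\,d\nu_z(s)$. The *Brown measure* of $a+g$ is the probability measure $\frac1{2\pi}\Delta U$; see [HS] for this definition in the unbounded case.

For a matrix $A$, let $\mu_A$ and $\nu_A$ be the empirical distributions of its eigenvalues and singular values.

**Theorem 1.**

(a) *For every $z\in\mathbb C$, almost surely $\nu_{M-z}\to\nu_z$ weakly.*

(b) *If (A) holds, then almost surely $\mu_M$ converges weakly to the Brown measure of $a+g$.*

### Previous work

Bryc, Dembo and Jiang [BDJ] treated symmetric $X$. Bordenave, Caputo and Chafaï [BCC] treated independent entries. Theorem 1, with convergence in probability, is due to O'Rourke, Yin and Zhong [OYZ, Theorems 1.5 and 1.8]. Theirs is the only proof I know of. They note in their Remark 1.6 that their method does not give almost sure convergence in (a).

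For (a), they derive a matrix fixed point equation from Schur complements, and prove uniqueness using operator-valued subordination and a topological argument. For (b), they adapt [BCC] and [RV]. This involves compressible and incompressible vectors, Talagrand's inequality, an analysis of normal vectors modulo $\mathbf 1$, and the Kolmogorov–Rogozin inequality.

Two later approaches concern related models. Sah, Sahasrabudhe and Sawhney [SSS] prove the sparse circular law without nets, using spreadness of near-kernel vectors and the Kolmogorov–Rogozin inequality. Han and Song [HaS] prove circular and elliptic laws through second moments of determinants. Their hypotheses exclude atoms, and their models do not have row sums on the diagonal.

### What is new

The proof below uses none of the tools from [OYZ] listed above, and it gives almost sure convergence in both parts.

* **Small singular values (Section 2).** They are all controlled by one elementary lemma about a single row. The least singular value is handled by using about $\log^2n$ nearby shifts at once. To my knowledge this argument is new. It needs no information about the coordinates of null vectors, and it is insensitive to the row sums on the diagonal.
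* **The limit (Section 3).** The matrix $M$ is a sum of independent rank-one matrices. This gives concentration and Gaussian replacement without truncating $\xi$. In the Gaussian case a rotation decouples the row sums, so there is no equation to solve.

Several ingredients are adaptations of known ideas. The framework is Girko's Hermitization (see [BC]). Lemma 3 is a quantitative form of Odlyzko's argument [O]. The passage from distances to intermediate singular values is due to Tao and Vu [TV]. Lindeberg replacement for spectra appears in [C] and, for symmetric Laplacians, in [CH]. For symmetric Gaussian Laplacians, the rotation appears in [CLOAP].

Besides textbook facts, we use one classical result.

**Asymptotic freeness** (Voiculescu [V]; in this form, Dykema [D, Theorem 2.1]). *Let $H_1,H_2$ be independent Hermitian $n\times n$ matrices. Suppose their entries on and above the diagonal are independent and centered, with variance one and uniformly bounded moments of each order. Let $D$ be deterministic diagonal matrices with uniformly bounded entries and a limiting $*$-distribution. Then, with respect to $\frac1n\mathbb E\operatorname{tr}$, the matrices $H_1/\sqrt n$, $H_2/\sqrt n$ and $D$ are asymptotically $*$-free, and the first two are asymptotically standard semicircular.*

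Throughout, $n$ is large, $\|\cdot\|$ is the Euclidean or operator norm, and $v(j)$ is the $j$th coordinate of a vector $v$.

## 2. Small singular values

In this section $M=M_n$ is any sequence of random matrices with $\mathbb E\|M\|_{\rm HS}^2=O(n)$ and the following property, for fixed $\varepsilon,\delta>0$.

**(R)** For each $k$, conditionally on the rows other than row $k$, the variables $\sqrt n\,M_{kj}$, $j\ne k$, are independent, and each lies in any given closed disc of radius $\delta$ with probability at most $1-\varepsilon$.

Under (A), the Laplacian qualifies. Indeed, $\mathbb E\|M\|_{\rm HS}^2=2(n-1)$. Knowing the rows other than row $k$ amounts to knowing the off-diagonal entries of $X$ in those rows. Given these, the $X_{kj}$ are independent, and $X_{kj}$ has its conditional law given $X_{jk}$.

Put $c=\varepsilon\delta/3$ and $m=\lceil\log^2n\rceil$.

**Theorem 2.** *For Lebesgue-almost every $z$, almost surely, for all large $n$, the singular values $\sigma_1\le\dots\le\sigma_n$ of $M-z$ satisfy*
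$$
\sigma_i\ge c\,\Bigl(\frac{i}{3n}\Bigr)^{3/2}\qquad(2m\le i\le n), \tag{2}
$$
$$
\sigma_1\ge \exp(-11\log^3n). \tag{3}
$$

### 2.1 Two lemmas

**Lemma 3.** *Condition on the rows of $M$ other than row $k$. Let $h\ge1$ be an integer, and fix a subspace $V\subset\mathbb C^n$ with $\dim V\ge h+1$ and a linear functional $\ell$ on $V$. Then the conditional probability that*
$$
|(Mv)(k)-\ell(v)|\le \frac{ch}{n}\,\|v\|\quad\text{for all }v\in V \tag{4}
$$
*is at most $e^{-\varepsilon h/8}$.*

*Proof.* Choose an $h$-dimensional subspace $V_h$ of $\{v\in V:v(k)=0\}$. For $v\in V_h$, the diagonal entry $M_{kk}$ does not appear in $(Mv)(k)$.

For $i=h,h-1,\dots,1$, let $P$ be the orthogonal projection onto the $i$-dimensional space $V_i$. Since $\sum_j\|Pe_j\|^2=i$, some $j_i$ has $\|Pe_{j_i}\|^2\ge i/n$. Put
$$
q_i=Pe_{j_i}/\|Pe_{j_i}\|,\qquad V_{i-1}=\{v\in V_i:v(j_i)=0\}=V_i\cap q_i^\perp .
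$$
The vectors $q_1,\dots,q_h$ are orthonormal, $q_i(j_i)\ge\sqrt{i/n}$, and $q_i(j_l)=0$ for $l>i$. In particular the $j_i$ are distinct and differ from $k$.

Reveal the off-diagonal entries of row $k$, finishing with $M_{kj_1},\dots,M_{kj_h}$ in this order. The number $Y_i=(Mq_i)(k)-\ell(q_i)$ equals $q_i(j_i)M_{kj_i}$ plus a quantity known before $M_{kj_i}$ is revealed. So, given the past, $|Y_i|>\delta\sqrt i/n$ with probability at least $\varepsilon$.

Let $b$ count the indices $i$ for which this happens. Then
$$\mathbb Ee^{-b}\le(1-\varepsilon(1-e^{-1}))^h\le e^{-5\varepsilon h/8},$$
so $\mathbb P(b\le\varepsilon h/2)\le e^{-\varepsilon h/8}$. If $b>\varepsilon h/2$, then
$$
\sum_i|Y_i|^2\ge\frac{\delta^2}{n^2}(1+\dots+b)\ge\frac{\delta^2\varepsilon^2h^2}{8n^2}>\Bigl(\frac{ch}n\Bigr)^2 .
$$
The left side is the squared norm of the functional $v\mapsto(Mv)(k)-\ell(v)$ on $V_h$, so (4) fails. ∎

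The second lemma is the usual proof that eigenvectors with distinct eigenvalues are linearly independent, with the errors recorded.

**Lemma 4.** *Let $z_0,\dots,z_m\in\mathbb C$ satisfy $\rho\le|z_i-z_j|\le K$ for $i\ne j$, and $\|M-z_j\|\le K$ for all $j$. Let $v_0,\dots,v_m$ be unit vectors with $\|(M-z_j)v_j\|\le\tau$. Then every $v=\sum_j\alpha_jv_j$ satisfies*
$$
K^m\|v\|\ge(\rho^m-2mK^{m-1}\tau)\max_j|\alpha_j| .
$$

*Proof.* Choose $j$ with $|\alpha_j|$ maximal, and let $Q(t)=\prod_{i\ne j}(t-z_i)$. For $i\ne j$ we have $\|Q(M)v_i\|\le K^{m-1}\tau$. Replacing the factors $M-z_i$ by $z_j-z_i$ one at a time gives
$$\|Q(M)v_j-Q(z_j)v_j\|\le mK^{m-1}\tau.$$
Now use $|Q(z_j)|\ge\rho^m$ and $K^m\|v\|\ge\|Q(M)v\|$. ∎

### 2.2 Proof of (2)

Let $m\le h\le n/2$, and let $B$ consist of the first $n-h$ rows of $M-z$. Let $d_k$ be the distance from row $k$ of $B$ to the span of its other rows. Then $d_k$ is the norm of the functional $v\mapsto(Mv)(k)-zv(k)$ on the common kernel of those other rows. This kernel has dimension at least $h+1$, so Lemma 3 gives
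$$\mathbb P(d_k\le ch/n)\le e^{-\varepsilon m/8}.$$
Since $n^2e^{-\varepsilon m/8}$ is summable, almost surely for large $n$ we have $d_k>ch/n$ for all these $h$ and $k$.

The diagonal entries of the inverse Gram matrix $(BB^*)^{-1}$ are $d_k^{-2}$. Hence $\operatorname{tr}(BB^*)^{-1}\le n^3/(ch)^2$, and the $h$th smallest eigenvalue of $BB^*$ is at least $c^2(h/n)^3$. This is the $2h$th smallest eigenvalue of $B^*B$, and $B^*B\le(M-z)^*(M-z)$. Therefore $\sigma_{2h}\ge c(h/n)^{3/2}$. Taking $h=\lfloor i/2\rfloor\ge i/3$ gives (2). ∎

### 2.3 Proof of (3)

Fix $z$, and put
$$
G(w)=(M-w)^{-1},\qquad \tau=n^{-10m},\qquad z_j=z+jn^{-6}\quad(0\le j\le m).
$$

**Step 1: a column of the resolvent is unlikely to be huge at every $z_j$.** Let $\mathcal B_k$ be the event that $\|M\|\le n^2$, no $z_j$ is an eigenvalue of $M$, and $\|G(z_j)e_k\|\ge1/\tau$ for all $j$. We claim that
$$
\mathbb P(\mathcal B_k)\le e^{-\varepsilon m/8}. \tag{5}
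$$

Condition on the rows other than row $k$. For each $j$, fix a unit vector $v_j$ annihilated by the corresponding $n-1$ rows of $M-z_j$. Whatever row $k$ is,
$$
(M-z_j)v_j=\theta_je_k,\qquad\text{where }\theta_j=(Mv_j)(k)-z_jv_j(k).
$$
On $\mathcal B_k$ we have $1=|\theta_j|\,\|G(z_j)e_k\|$, so $|\theta_j|\le\tau$. Lemma 4, with $\rho=n^{-6}$ and $K=n^3$, then gives
$$
\max_j|\alpha_j|\le2n^{9m}\|v\|\qquad\text{whenever }v=\sum_j\alpha_jv_j .
$$
Thus $\mathcal B_k$ is impossible if the $v_j$ are linearly dependent. Otherwise they span a space $V$ of dimension $m+1$, on which we define $\ell$ by $\ell(v_j)=z_jv_j(k)$. Neither $V$ nor $\ell$ depends on row $k$. On $\mathcal B_k$, every $v\in V$ satisfies
$$
|(Mv)(k)-\ell(v)|=\Bigl|\sum_j\alpha_j\theta_j\Bigr|\le2(m+1)n^{-m}\|v\|\le\frac{cm}{n}\|v\| .
$$
Lemma 3 with $h=m$ proves (5).

**Step 2: for generic $z$, a column that is huge at $z$ is huge at every $z_j$.** By Cramer's rule, each entry of $G(w)$ has the form $p(w)/\det(M-w)$, where $p$ is a polynomial of degree less than $n$. Let $Z_n$ consist of the eigenvalues of $M$ and the roots of those $p$ that are not identically zero. Then $|Z_n|\le n^3$, so the $n^{-3}$-neighbourhood of $Z_n$ has area at most $\pi n^{-3}$. By Fubini's theorem,
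$$
\int_{\mathbb C}\sum_n\mathbb P\bigl(\operatorname{dist}(z,Z_n)\le n^{-3}\bigr)\,d^2z<\infty .
$$
Hence for almost every $z$, almost surely, $\operatorname{dist}(z,Z_n)>n^{-3}$ for all large $n$.

In that case, since $|z_j-z|\le n^{-5}$, each ratio $|z_j-\lambda|/|z-\lambda|$ with $\lambda\in Z_n$ lies in $[1-n^{-2},1+n^{-2}]$. So no $z_j$ is an eigenvalue. Factoring the numerator and denominator of each entry gives, for all $j$ and $k$,
$$
\|G(z_j)e_k\|\ge\Bigl(\frac{1-n^{-2}}{1+n^{-2}}\Bigr)^n\|G(z)e_k\|\ge\frac12\|G(z)e_k\|. \tag{6}
$$

**Conclusion.** Markov's inequality gives $\mathbb P(\|M\|>n^2)=O(n^{-3})$. By (5) and Borel–Cantelli, almost surely for large $n$ we have $\|M\|\le n^2$ and no $\mathcal B_k$ occurs. Then (6) forces $\|G(z)e_k\|\le2/\tau$ for every $k$. Therefore
$$\sigma_1^{-1}=\|G(z)\|\le2\sqrt n\,n^{10m}\le\exp(11\log^3n).\qquad ∎$$

## 3. The regularized determinant

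We return to $M=M(X)$. This section does not use (A). For $\eta\ge0$ put
$$
f_\eta(s)=\tfrac12\log(s^2+\eta^2),\qquad F_\eta(A)=\int f_\eta\,d\nu_A,\qquad U_\eta(z)=\int f_\eta\,d\nu_z .
$$
For $\eta>0$, the number $U_\eta(z)$ is finite because $\nu_z$ has a finite second moment. Also $f_\eta$ is $1/(2\eta)$-Lipschitz, so the Hoffman–Wielandt inequality for singular values gives
$$
|F_\eta(A)-F_\eta(B)|\le\frac{\|A-B\|_{\rm HS}}{2\eta\sqrt n}. \tag{7}
$$

**Proposition 5.** *For every $z\in\mathbb C$ and $\eta>0$, almost surely $F_\eta(M-z)\to U_\eta(z)$.*

*Proof.* The matrix $M$ is a sum of independent matrices of rank at most one:
$$
M=\sum_{i<j}E_{ij},\qquad E_{ij}=n^{-1/2}(X_{ij}e_i-X_{ji}e_j)(e_j-e_i)^{\mathsf T}.
$$
Here $\|E_{ij}\|=\sqrt{2/n}\,\|(X_{ij},X_{ji})\|$.

**Step 1: rank-one perturbations.** Write $\widehat A=\begin{pmatrix}0&A\\A^*&0\end{pmatrix}$ and
$$
\Phi(A)=nF_\eta(A-z)=\tfrac12\log\bigl|\det\bigl(\widehat{A-z}-\mathrm i\eta\bigr)\bigr| .
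$$
Let $E$ have rank at most one. For real $t$ put
$$u=\|E\|/\eta,\qquad \psi(t)=\Phi(A+tE),\qquad R_t=(\widehat{A-z}+t\widehat E-\mathrm i\eta)^{-1}.$$
The matrix $R_t\widehat E$ has rank at most two and norm at most $u$. Thus $\psi(1)-\psi(0)=\frac12\log|\det(I+R_0\widehat E)|\le\log(1+u)$. Exchanging $A$ and $A+E$, we get
$$
|\Phi(A+E)-\Phi(A)|\le\log(1+u). \tag{8}
$$
Moreover, for $p\ge1$,
$$\psi^{(p)}(t)=\tfrac12(-1)^{p-1}(p-1)!\operatorname{Re}\operatorname{tr}\bigl[(R_t\widehat E)^p\bigr].$$
So $|\psi''|\le u^2$ and $|\psi'''|\le2u^3$, and Taylor's theorem gives
$$
\bigl|\psi(1)-\psi(0)-\psi'(0)-\tfrac12\psi''(0)\bigr|\le\min(u^2,u^3). \tag{9}
$$

**Step 2: concentration.** Reveal the pairs one at a time, and let $\Delta_r$ be the increments of the Doob martingale of $\Phi(M)$. Let $M'$ be obtained by resampling the $r$th pair. Then $\Delta_r$ is the conditional expectation of $\Phi(M)-\Phi(M')$ given the first $r$ pairs.

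Given the first $r-1$ pairs, $\Phi(M)-\Phi(M')$ has a symmetric law. By (8), its modulus is at most $\log(1+u)$, where $u=\|M-M'\|/\eta$ is independent of those pairs and $\mathbb Eu^2=8/(n\eta^2)$. For $|\theta|\le1$ we have $\cosh(\theta x)-1\le\theta^2(\cosh x-1)$. Also $\cosh(\log(1+u))\le1+u^2/2$. Jensen's inequality therefore gives
$$
\mathbb E\bigl[e^{\theta\Delta_r}\mid\text{first }r-1\text{ pairs}\bigr]\le\mathbb E\cosh\bigl(\theta\log(1+u)\bigr)\le1+\frac{4\theta^2}{n\eta^2}.
$$
Take $\theta=\pm n^{-1/2}$ and multiply over the $\binom n2$ pairs:
$$\mathbb E\exp\bigl(\pm(\Phi(M)-\mathbb E\Phi(M))/\sqrt n\bigr)\le e^{2/\eta^2}.$$
By Markov's inequality and Borel–Cantelli, $\Phi(M)-\mathbb E\Phi(M)=o(n)$ almost surely. It remains to show that $\mathbb E\Phi(M)/n\to U_\eta(z)$.

**Step 3: Gaussian replacement.** Replace the pairs, one at a time, by independent centered Gaussian pairs with covariance (1). At each step apply (9), with $E=E_{ij}$ and $A$ the sum of the other terms.

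The Taylor polynomial in (9) has degree at most two in the four real coordinates of the pair, and its coefficients depend only on $A$. So its expectation is unchanged by the replacement. For either law of the pair, the expected remainder is at most
$$
\frac{C_\eta}{n}\,\mathbb E\min\bigl(\|\xi\|^2,\|\xi\|^3/\sqrt n\bigr)=o(1/n),
$$
by dominated convergence. The total change in $\mathbb E\Phi(M)$ is therefore $o(n)$.

**Step 4: decoupling the row sums.** Let $S_1,S_2$ be GOE matrices with off-diagonal variance one. Let $T_1,T_2$ be real antisymmetric matrices with independent standard Gaussian entries above the diagonal. Take all four independent, and set
$$
H_1=\sqrt\beta\,S_1+\mathrm i\sqrt{1-\beta}\,T_1,\qquad H_2=\sqrt{1-\beta}\,S_2+\mathrm i\sqrt\beta\,T_2,
$$
$$
W=\sqrt{t_1}\,H_1+\mathrm i\sqrt{t_2}\,H_2 .
$$
Then
$$\operatorname{Re}W=\sqrt\beta\,(\sqrt{t_1}S_1-\sqrt{t_2}T_2),\qquad \operatorname{Im}W=\sqrt{1-\beta}\,(\sqrt{t_1}T_1+\sqrt{t_2}S_2)$$
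entrywise. So the pairs of $W$ are independent Gaussians with covariance (1), and by Step 3 we may take $X=W$. The law of $W$ is invariant under real orthogonal conjugation.

Choose a real orthogonal matrix $O$ with $Oe_1=\mathbf 1/\sqrt n$. Then $\widetilde W=O^{\mathsf T}WO$ has the law of $W$, and $W\mathbf 1/\sqrt n=O\widetilde We_1$. Using fresh independent randomness, define:

* $\widetilde W'$, by resampling the first row and column of $\widetilde W$;
* $\widetilde y$, by replacing the top entry of the column $\widetilde We_1$ with a variable of law $\mathcal N$.

These two objects are independent, $\widetilde W'$ has the law of $W$, and $\widetilde y$ has independent entries of law $\mathcal N$. By orthogonal invariance, the same holds for $W'=O\widetilde W'O^{\mathsf T}$ and $y=-O\widetilde y$. We changed only $2n-1$ entries of the matrix and one entry of the vector, so
$$
\mathbb E\bigl\|M(W)-\bigl(W'/\sqrt n+\operatorname{diag}y\bigr)\bigr\|_{\rm HS}^2\le C \tag{10}
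$$
with $C$ independent of $n$.

**Step 5: the free limit.** Write $W'=\sqrt{t_1}H_1'+\mathrm i\sqrt{t_2}H_2'$, where $(H_1',H_2')$ has the law of $(H_1,H_2)$. Replace the diagonals of $H_1',H_2'$ by independent standard real Gaussians. This preserves (10), with a different $C$, and $H_1',H_2'$ now satisfy the hypotheses of the asymptotic freeness theorem.

For $L>0$, let $y_L$ and $a_L$ be obtained by applying $w\mapsto w1_{\{|w|\le L\}}$ to the entries of $y$ and to $a$. Put
$$Y_L=W'/\sqrt n+\operatorname{diag}y_L,\qquad \kappa_L^2=\int_{|w|>L}|w|^2\,d\mathcal N(w).$$
By (7) and (10),
$$
\limsup_n\bigl|\mathbb EF_\eta(M(W)-z)-\mathbb EF_\eta(Y_L-z)\bigr|\le\kappa_L/(2\eta). \tag{11}
$$

Let $\nu_z^L$ be the compactly supported law of $|a_L+g-z|$. To compute $\mathbb EF_\eta(Y_L-z)$, realize $y$ as the initial segment of an infinite i.i.d. sequence and condition on it. By the law of large numbers and asymptotic freeness, the even moments of $\mathbb E[\nu_{Y_L-z}\mid y]$ converge almost surely to those of $\nu_z^L$. Hence
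$$\mathbb E[F_\eta(Y_L-z)\mid y]\to\int f_\eta\,d\nu_z^L .$$
These conditional expectations are uniformly bounded, so $\mathbb EF_\eta(Y_L-z)$ has the same limit.

Finally, $\|a-a_L\|_2=\kappa_L\to0$ as $L\to\infty$. By the resolvent identity, the resolvents of the self-adjoint operators $\widehat{a_L+g-z}$ at nonreal points converge in $L^2$ to those of $\widehat{a+g-z}$. So $\nu_z^L\to\nu_z$ weakly. Their second moments are bounded, so $\int f_\eta\,d\nu_z^L\to U_\eta(z)$. Letting $L\to\infty$ in (11) completes the proof. ∎

## 4. Proof of Theorem 1

**(a)** By Proposition 5, almost surely the concave functions
$$t\mapsto\int\log(s^2+t)\,d\nu_{M-z}(s)$$
converge at every rational $t>0$ to the corresponding function for $\nu_z$, which is differentiable. Their derivatives therefore converge:
$$
\int\frac{d\nu_{M-z}(s)}{s^2+t}\longrightarrow\int\frac{d\nu_z(s)}{s^2+t}\qquad(t>0).
$$
By uniqueness of Stieltjes transforms, every vague limit point of $\nu_{M-z}$ equals the probability measure $\nu_z$. This proves (a).

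**(b)** Put
$$u_n(z)=F_0(M-z)=\int\log|z-\lambda|\,d\mu_M(\lambda),$$
so that $\mu_M=\frac1{2\pi}\Delta u_n$. Fix $z$ as in Theorem 2. Use (3) for $i<2m$ and (2) for the other indices. Almost surely, for each $\eta>0$ and all large $n$,
$$
0\le F_\eta(M-z)-u_n(z)=\frac1{2n}\sum_i\log\Bigl(1+\frac{\eta^2}{\sigma_i^2}\Bigr)\le O\Bigl(\frac{\log^5n}{n}\Bigr)+\omega(\eta),
$$
where
$$
\omega(\eta)=\frac12\int_0^1\log\Bigl(1+\frac{27\eta^2}{c^2t^3}\Bigr)dt\longrightarrow0\quad\text{as }\eta\downarrow0 .
$$
By Proposition 5, almost surely all limit points of $u_n(z)$ lie in $[U_\eta(z)-\omega(\eta),U_\eta(z)]$ for every rational $\eta>0$. By monotone convergence, $U_\eta(z)\downarrow U(z)$. Hence $U(z)$ is finite and $u_n(z)\to U(z)$ almost surely.

By Fubini's theorem, almost surely $u_n\to U$ almost everywhere. Fix such an outcome, and put $b_n=\int\log(1+|\lambda|)\,d\mu_M(\lambda)$. On any disc, the functions
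$$z\mapsto\log\frac{|z-\lambda|}{1+|\lambda|}$$
are bounded in $L^2$, uniformly in $\lambda\in\mathbb C$. So their averages $u_n-b_n$ are bounded in $L^2$ of that disc. The numbers $b_n$ are bounded, since otherwise $|u_n-b_n|\to\infty$ almost everywhere along a subsequence, contradicting Fatou's lemma.

Thus $u_n$ is bounded in $L^2_{\rm loc}$, and $u_n\to U$ in $L^1_{\rm loc}$. Taking Laplacians gives $\mu_M\to\frac1{2\pi}\Delta U$ as distributions. All of these are probability measures, so the convergence is weak. ∎

**Remark 6 (nonzero mean).** The extension in [OYZ, Section 2.2] also follows. Add a constant $\kappa$ to every off-diagonal entry of $X$, and recenter the Laplacian by adding $(n-1)\kappa I$. After scaling, the result is $M+\kappa(\mathbf 1\mathbf 1^{\mathsf T}-I)/\sqrt n$. Under (A), this matrix satisfies the hypotheses of Section 2. By (7) and (8), the added term changes $F_\eta$ by $O(n^{-1/2})$. So Theorem 1 holds for it as well.

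**Remark 7 (the least singular value).** The auxiliary estimate [OYZ, Theorem 4.1] is polynomial in $n$ and holds for every $z\neq0$, with probability tending to one. We do not reprove it. Our bound (3) is quasi-polynomial and holds for almost every $z$, almost surely for large $n$, which is all that the limit law requires.

## References

[BC] C. Bordenave and D. Chafaï, Around the circular law, *Probab. Surv.* 9 (2012), 1–89.

[BCC] C. Bordenave, P. Caputo and D. Chafaï, Spectrum of Markov generators on sparse random graphs, *Comm. Pure Appl. Math.* 67 (2014), 621–669.

[BDJ] W. Bryc, A. Dembo and T. Jiang, Spectral measure of large random Hankel, Markov and Toeplitz matrices, *Ann. Probab.* 34 (2006), 1–38.

[C] S. Chatterjee, A generalization of the Lindeberg principle, *Ann. Probab.* 34 (2006), 2061–2076.

[CH] A. Chatterjee and R. S. Hazra, Spectral properties for the Laplacian of a generalized Wigner matrix, *Random Matrices Theory Appl.* 11 (2022); arXiv:2011.07912.

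[CLOAP] A. Campbell, K. Luh, S. O'Rourke, S. Arenas-Velilla and V. Pérez-Abreu, Extreme eigenvalues of Laplacian random matrices with Gaussian entries, arXiv:2211.17175.

[D] K. Dykema, On certain free product factors via an extended matrix model, *J. Funct. Anal.* 112 (1993), 31–60.

[HaS] Y. Han and Z. Song, A new second-moment method for spectral measures of inhomogeneous non-Hermitian random matrices, arXiv:2611.25547.

[HS] U. Haagerup and H. Schultz, Brown measures of unbounded operators affiliated with a finite von Neumann algebra, *Math. Scand.* 100 (2007), 209–263.

[O] A. M. Odlyzko, On subspaces spanned by random selections of ±1 vectors, *J. Combin. Theory Ser. A* 47 (1988), 124–133.

[OYZ] S. O'Rourke, Z. Yin and P. Zhong, Spectrum of Laplacian matrices associated with large random elliptic matrices, arXiv:2308.16171.

[RV] M. Rudelson and R. Vershynin, The Littlewood–Offord problem and invertibility of random matrices, *Adv. Math.* 218 (2008), 600–633.

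[SSS] A. Sah, J. Sahasrabudhe and M. Sawhney, The sparse circular law, revisited, arXiv:2310.17600.

[TV] T. Tao and V. Vu, Random matrices: universality of ESDs and the circular law (with an appendix by M. Krishnapur), *Ann. Probab.* 38 (2010), 2023–2065.

[V] D. Voiculescu, Limit laws for random matrices and free products, *Invent. Math.* 104 (1991), 201–220.
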